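\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}
\def\geq{\geqslant}
\def\leq{\leqslant}
\def\om{\omega}
\def\ve{\varepsilon}

\title{Monotonicity of binomial coefficients and spectral gaps\\ for perfect matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The eigenvalues of the perfect matching association scheme are the power-sum coefficients of zonal polynomials. Gupta, Herman, Lacaze-Masmonteil, Maleki and Meagher conjectured that if two related matchings share at least two edges, then the second largest eigenvalue of the relation occurs on the eigenspace indexed by $(2n-2,2)$. We prove this for every $n$, and show that no other eigenspace attains this eigenvalue. The proof adapts the method of Chen and Sahi for the monotonicity of generalized binomial coefficients.
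\end{abstract}

\section{Introduction}\label{sec:intro}

Perfect matchings of the complete graph $K_{2n}$ form one of the basic association schemes. It appears in extremal combinatorics, in the study of random walks, and in multivariate statistics \cite{GM,DH,James}.

The union of two perfect matchings consists of cycles of lengths $2\rho_1,2\rho_2,\dots$ for a partition $\rho$ of $n$, called the \emph{type} of the pair. The parts equal to $1$ record the common edges. Joining all pairs of type $\rho$ gives a regular graph, with adjacency matrix $A_\rho$ and degree $v_\rho$. These matrices have common eigenspaces $V_\lambda$, $\lambda\vdash n$, where $V_\lambda$ is the irreducible $S_{2n}$-module of shape $2\lambda$. We write $v_\rho\,\om^\lambda_\rho$ for the eigenvalue of $A_\rho$ on $V_\lambda$.

These numbers are encoded by the \emph{zonal polynomials} $C_\lambda$, the Jack polynomials with parameter $\tau=1/2$, normalized by $\sum_{\lambda\vdash n}C_\lambda=p_1^n$. Namely, the power sums expand as
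\begin{equation}\label{eqn:char}
p_\rho=\sum_{\lambda\vdash n}\om^\lambda_\rho\,C_\lambda .
\end{equation}
A symmetric function is \emph{zonal positive} if its coefficients in the basis $(C_\lambda)$ are non-negative.

\subsection{Spectral gaps}

The largest eigenvalue of $A_\rho$ is $v_\rho$, on $V_{(n)}$. Our main result identifies the next one.

\begin{thm}\label{thm:1}
Let $\rho\vdash n$ have exactly $f$ parts equal to $1$, where $2\leq f<n$, and put
\[
s=s(n,f)=1-\frac{(2n-1)(n-f)}{2n(n-1)} .
\]
\begin{enumerate}
\item We have $\om^{(n-1,1)}_\rho=s$, and $\om^\lambda_\rho<s$ for $\lambda\neq(n),(n-1,1)$. Thus the second largest eigenvalue of $A_\rho$ is $v_\rho s$, and its eigenspace is exactly $V_{(n-1,1)}$.
\item For the same $\lambda$ we have $|\om^\lambda_\rho|<s$, with the single exception $\om^{(1^4)}_{(2,1,1)}=-1/2$.
\item The symmetric function $s\,p_1^n+(1-s)\,C_{(n)}-p_\rho$ is zonal positive.
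\end{enumerate}
\end{thm}

\begin{example}
The tables in \cite[Appendix]{James} give
\begin{align}
12\,p_2p_1^2&=12C_{4}+5C_{31}+2C_{22}-C_{211}-6C_{1^4},\label{eqn:n4}\\
180\,p_2^2p_1^2&=180C_{6}+48C_{51}+27C_{42}-12C_{411}+33C_{33}+3C_{321}\notag\\
&\qquad-21C_{31^3}+15C_{222}+3C_{2211}+3C_{21^4}+45C_{1^6}.\label{eqn:n6}
\end{align}
Here $s=5/12$ and $s=48/180$, respectively. These are the only tabulated values that our proof uses.
\end{example}

That $V_{(n-1,1)}$ carries the second largest eigenvalue whenever $f\geq2$ was conjectured by Gupta, Herman, Lacaze-Masmonteil, Maleki and Meagher \cite{GHLMM}. The case $\rho=(2,1^{n-2})$ follows from the work of Diaconis and Holmes \cite{DH}. We recall the cases proved in \cite{GHLMM}; we know of no later work on the others.

\begin{prop}[\cite{GHLMM}]
The conjecture holds if the parts of $\rho$ larger than $1$ form one of $(2)$, $(3)$, $(2,2)$, $(4)$, $(3,2)$, $(5)$. It also holds if $\rho_1$ is sufficiently large.
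\end{prop}

The conjecture is an analogue of Aldous' spectral gap conjecture, proved by Caputo, Liggett and Richthammer \cite{CLR}. The closest result is due to Parzanchevski and Puder \cite{PP}. They proved the corresponding statement for conjugacy classes of $S_n$ with at least two fixed points, for all sufficiently large $n$, using asymptotic character bounds. Theorem~\ref{thm:1} has no restriction on $n$, and its hypothesis $f\geq2$ cannot be weakened (Example~\ref{ex:sharp}).

\subsection{Binomial formulas}

Let $\binom\lambda\nu_\tau$ be the generalized binomial coefficient for Jack polynomials \cite{OO}. Chen and Sahi \cite{CS} proved that it increases with $\lambda$ in the containment order. Their idea is to write it as a sum over tableaux and to compare the summands one at a time when a box is added to $\lambda$.

We need to compare partitions of the same size, so we move a box instead of adding one. This leads to a second difference of the tableau sum, which is again positive term by term when $\nu$ is a single row.

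\begin{thm}\label{thm:2}
Let $\tau>0$ and $k\geq1$. If $\lambda$ dominates $\mu$, then $\binom{\lambda}{(k)}_\tau\geq\binom{\mu}{(k)}_\tau$.
\end{thm}

For $\tau=1$ this also follows from the stochastic monotonicity theorem of Bufetov and Gorin \cite{BG}.

To see the link with Theorem~\ref{thm:1}, remove a part $r$ from $\rho$. Then $\om^\lambda_\rho$ becomes an average of products $\om^\nu_{(r)}\om^\kappa_{\rho\setminus r}$. The first factor is small unless $\nu=(r)$, and the weight of $\nu=(r)$ is a one-row binomial coefficient. Theorem~\ref{thm:2} bounds this weight by its value at a two-row shape, accurately enough for an induction to close.

\section{Background}\label{sec:background}

We follow \cite{Mac}, where the Jack parameter is $\alpha=1/\tau$.

\subsection{Partitions}

The \emph{depth} of $\lambda\vdash n$ is $d(\lambda)=n-\lambda_1$. If $d(\lambda)\geq d$ and $n\geq2d$, then $(n-d,d)$ dominates $\lambda$. The conjugate of $\lambda$ is $\lambda'$. For a box of $\lambda$, we write $a,l,a',l'$ for the numbers of boxes to its right, below it, to its left and above it. We use the falling factorial $(x)_k=x(x-1)\cdots(x-k+1)$, and put $(-1)!!=1$.

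\subsection{Zonal polynomials}

Let $P_\lambda$ be the monic Jack polynomial at $\tau=1/2$, and $(Q_\lambda)$ the dual basis. Put $c_\lambda=\prod(2a+l+1)$, the product being over the boxes of $\lambda$. By \cite[VI.10 and VII.2]{Mac},
\begin{equation}\label{eqn:norm}
c_\lambda P_\lambda=\sum_{\rho\vdash n} v_\rho\,\om^\lambda_\rho\,p_\rho,\qquad C_\lambda=\frac{2^nn!}{c_\lambda}\,Q_\lambda ,
\end{equation}
and \eqref{eqn:char} is the inverse expansion. In particular $\om^{(n)}_\rho=\om^\lambda_{(1^n)}=1$. For a single part $r$, we have \cite[VI.10, Example 1]{Mac}
\begin{equation}\label{eqn:cycle}
\om^\nu_{(r)}=\frac{1}{2^{r-1}(r-1)!}\prod_{\text{boxes of }\nu\text{ other than }(1,1)}(2a'-l').
\end{equation}

The coefficient of $x_1^{k-j}x_2^j$ in $P_{(k)}$ is
\[
\psi_j(k)=\binom kj\frac{(2j-1)!!\,(2k-2j-1)!!}{(2k-1)!!},\qquad 0\leq j\leq k .
\]
It is weakly decreasing in $k$, because
\[
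\frac{\psi_j(k+1)}{\psi_j(k)}=1-\frac{j}{(k+1-j)(2k+1)}.
\]
In particular $\psi_j(k)\leq\psi_j(j)=1$.

\subsection{Binomial coefficients and tableaux}

In this subsection $\tau>0$ is arbitrary. Fix $N$ large. The interpolation Jack polynomial $P^*_\nu(h_1,\dots,h_N;\tau)$ is symmetric in the variables $h_j-j\tau$, and
\[
\binom\lambda\nu_\tau=\frac{P_\nu^*(\lambda;\tau)}{P^*_\nu(\nu;\tau)} .
\]
This coefficient is non-negative, and it vanishes unless $\nu\subseteq\lambda$ \cite{KS,OO,CS}.

\begin{prop}[\cite{Ok,OO}]\label{prop:tab}
We have
\[
P^*_\nu(h;\tau)=\sum_T\psi_T(\tau)\prod_{x\in\nu}\bigl(h_{T(x)}-a'(x)+\tau\, l'(x)\bigr).
\]
The sum is over fillings $T$ of $\nu$ by $1,\dots,N$ that weakly decrease along rows and strictly decrease down columns, and $\psi_T$ is the weight of $T$ in the monic Jack polynomial. Moreover, if $|\nu|=k\leq n$ and the Jack polynomials $C_\lambda$ are normalized by $\sum_{\lambda\vdash n}C_\lambda=p_1^n$, then
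\begin{equation}\label{eqn:pi}
p_1^{n-k}\,C_\nu=\sum_{\lambda\vdash n}\pi(\nu|\lambda)\,C_\lambda,\qquad \pi(\nu|\lambda)=\binom\lambda\nu_\tau\Big/\binom nk .
\end{equation}
\end{prop}

The duality automorphism \cite[VI (10.6)]{Mac} rescales $p_1$ and sends the Jack polynomial for $(\lambda,\tau)$ to a multiple of the one for $(\lambda',1/\tau)$. So \eqref{eqn:pi} gives
\begin{equation}\label{eqn:dual}
\binom\lambda\nu_\tau=\binom{\lambda'}{\nu'}_{1/\tau}.
\end{equation}
It also gives $\pi(\nu|\lambda)=\sum_{\kappa\vdash m}\pi(\nu|\kappa)\,\pi(\kappa|\lambda)$ for $k\leq m\leq n$.

\subsection{Positivity}

Now let $\tau=1/2$, and write $C_\nu C_\kappa=\sum_\lambda g^\lambda_{\nu\kappa}C_\lambda$.

\begin{prop}[{\cite[VII.2 and VI (6.24)]{Mac}}]\label{prop:pos}
All $g^\lambda_{\nu\kappa}$ are non-negative. If $\nu=(1,1)$, then $g^\lambda_{\nu\kappa}=0$ unless $\lambda/\kappa$ has at most one box in each row.
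\end{prop}

Fix $\lambda\vdash n=r+m$. Since $\sum_{\kappa\vdash m} C_\kappa=p_1^m$, it follows from \eqref{eqn:pi} that the numbers $g^\lambda_{\nu\kappa}$ form a \emph{probability distribution} on pairs $\nu\vdash r$, $\kappa\vdash m$. Its marginals are $\pi(\nu|\lambda)$ and $\pi(\kappa|\lambda)$, so it is supported on $\nu,\kappa\subseteq\lambda$.

If $\rho$ is obtained by adding a part $r$ to $\sigma\vdash m$, then $p_\rho=p_rp_\sigma$, and \eqref{eqn:char} yields
\begin{equation}\label{eqn:split}
\om^\lambda_\rho=\sum_{\nu\vdash r,\ \kappa\vdash m}g^\lambda_{\nu\kappa}\,\om^\nu_{(r)}\,\om^\kappa_\sigma .
\end{equation}

\section{Proof of Theorem~\ref{thm:2}}\label{sec:mono}

Every tableau of column shape has weight $1$. By \eqref{eqn:dual} and Proposition~\ref{prop:tab},
\begin{equation}\label{eqn:E}
\binom\lambda{(k)}_\tau=\frac{E(\lambda')}{E(1^k)},\qquad
E(h)=\sum_{j_1<\dots<j_k}\ \prod_{t=1}^k\Bigl(h_{j_t}+\frac{k-t}{\tau}\Bigr).
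\end{equation}
The polynomial $E$ is affine in each variable, has non-negative coefficients, and is symmetric in the variables $z_j=h_j-j/\tau$.

We may assume that $\lambda$ comes from $\mu$ by moving one box from column $i$ to a column $j>i$. Let $h$ be the conjugate of $\lambda\cap\mu$. Then $\mu'$ and $\lambda'$ are obtained by adding $1$ to $h_i$ and to $h_j$, respectively.

With the other variables fixed, symmetry gives $E=A+B(z_i+z_j)+Dz_iz_j$. Therefore
\[
E(\lambda')-E(\mu')=\partial_jE(h)-\partial_iE(h)=D\,(z_i-z_j).
\]
Here $z_i-z_j>0$. Also $D=\partial_i\partial_jE(h)$ is the sum over the tableaux containing both $i$ and $j$, with those two factors deleted. Each of its terms is non-negative, which proves the theorem. \qed

\medskip

From now on $\tau=1/2$, and $q_k(\lambda)=\pi((k)|\lambda)$.

\begin{cor}\label{cor:bounds}
Let $\lambda\vdash n$.
\begin{enumerate}
\item If $d(\lambda)\geq d$ and $n\geq2d$, then $\displaystyle 1-q_2(\lambda)\geq\frac{2d\,(2n-2d+1)}{3n(n-1)}$.
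\item If $d(\lambda)\geq3$, $n\geq7$ and $3\leq k\leq n$, then $\displaystyle q_k(\lambda)\leq\frac{(n-k)_3}{n(n-2)(n-4)}$.
\item If $d(\lambda)\geq3$ and $n\geq7$, then $\displaystyle \pi((n-3,1)|\lambda)\leq\frac{6}{n(n-4)}$.
\end{enumerate}
\end{cor}

\begin{proof}
By Theorem~\ref{thm:2}, it suffices to prove (1) for $\lambda=(n-d,d)$ and (2) for $\lambda=(n-3,3)$. Proposition~\ref{prop:tab} gives
\[
q_k((n-d,d))=\frac1{(n)_k}\sum_{j=0}^k\psi_j(k)\,(d)_j\,(n-d-j)_{k-j}.
\]
For $k=2$ the weights are $1,\frac23,1$, and we get (1) with equality.

For $d=3$ and $k\geq3$, we use that $\psi_1(k),\psi_2(k),\psi_3(k)$ are at most their values $\frac35,\frac35,1$ at $k=3$. This gives
\[
q_k((n-3,3))\leq\frac{(n-k)_3}{(n)_3}\Bigl(1+\frac{9}{5(n-3)}+\frac{18}{5(n-3)_2}+\frac{6}{(n-3)_3}\Bigr).
\]
The bracket equals
\[
1+\frac1{n-4}\Bigl(\frac95+\frac{9}{5(n-3)}+\frac{6}{(n-3)(n-5)}\Bigr),
\]
which is at most $1+\frac3{n-4}=\frac{n-1}{n-4}$ for $n\geq7$. This proves (2).

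Finally, $\binom{(n-3,1)}{(n-3)}\geq\binom{(n-3)}{(n-3)}=1$ by the containment monotonicity of \cite{CS}. Hence
\[
q_{n-3}(\lambda)\geq q_{n-3}((n-3,1))\,\pi((n-3,1)|\lambda)\geq\frac{\pi((n-3,1)|\lambda)}{n-2},
\]
and (3) follows from (2) with $k=n-3$.
\end{proof}

\section{Eigenvalue inequalities}\label{sec:ineq}

We prove Theorem~\ref{thm:1} first for $f=2$. Put
\[
s_n=s(n,2)=\frac{3n-2}{2n(n-1)}=\frac3{2n}+\frac1{2n(n-1)}=\frac1n+\frac1{2(n-1)} .
\]

\subsection{Three estimates}

\begin{lem}\label{lem:cycle}
If $\nu\vdash r$ and $\nu\neq(r)$, then $|\om^\nu_{(r)}|\leq\frac1{2(r-1)}$.
\end{lem}

\begin{proof}
Number the boxes of $\nu$ row by row. In \eqref{eqn:cycle}, the $j$th box contributes $\frac{2a'-l'}{2(j-1)}$ for $j\geq2$. This is $1$ in the first row, and $-\frac1{2\nu_1}$ for the box $(2,1)$. Every later box has $|2a'-l'|\leq\max(2a',l')\leq2(j-2)$. So
\[
|\om^\nu_{(r)}|\leq\frac1{2\nu_1}\prod_{j=\nu_1+2}^r\frac{j-2}{j-1}=\frac1{2(r-1)}. \qedhere
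\]
\end{proof}

\begin{lem}\label{lem:both}
Let $\lambda\vdash n=r+m$ with $d(\lambda)\geq3$. Then $g^\lambda_{(r)(m)}\leq\frac{96}{5(n)_3}$, and $g^\lambda_{(r)(m)}=0$ if $\lambda$ has more than two rows.
\end{lem}

\begin{proof}
By the Cauchy identity, $Q_{(r)}Q_{(m)}=\sum_\lambda K_\lambda Q_\lambda$, where $K_\lambda$ is the coefficient of $x_1^rx_2^m$ in $P_\lambda$. It vanishes unless $\lambda=(n-d,d)$ with $d\leq\min(r,m)$. In that case $P_\lambda(x_1,x_2)=(x_1x_2)^dP_{(n-2d)}(x_1,x_2)$, so
\[
K_\lambda=\psi_{m-d}(n-2d),\qquad c_\lambda=2^d\,(n-d)_d\,(2d-1)!!\,(2n-4d-1)!! .
\]
By \eqref{eqn:norm},
\[
g^\lambda_{(r)(m)}=\frac{K_\lambda\, c_\lambda\, r!\,m!}{n!\,(2r-1)!!\,(2m-1)!!}
=\psi_d(r)\,\psi_d(m)\,G_d,\qquad G_d=\frac{2^d\,(d!)^2}{(2d-1)!!\,(n)_d}.
\]
The two factors $\psi_d$ are at most $1$. For $2d+2\leq n$ we have
\[
\frac{G_{d+1}}{G_d}=\frac{2(d+1)^2}{(2d+1)(n-d)}\leq1 .
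\]
Hence $g^\lambda_{(r)(m)}\leq G_3=\frac{96}{5(n)_3}$.
\end{proof}

\begin{lem}\label{lem:depth2}
Let $n\geq4$, and let $\rho\vdash n$ have $f$ parts equal to $1$ and $c$ parts equal to $2$. Then $\om^{(n-1,1)}_\rho=s(n,f)$, and
\begin{align*}
\om^{(n-2,2)}_\rho&=\frac{(2n-3)(2n-5)\bigl(f(f-1)+2c\bigr)-2(n-2)(2n-3)f-n(n-3)}{4(n)_4},\\
\om^{(n-2,1,1)}_\rho&=\frac{f(f-1)-c}{n(n-2)}-\frac{s(n,f)}{n-2}.
\end{align*}
If $f=2$, then $|\om^\lambda_\rho|<1/n$ for both partitions $\lambda$ of depth $2$.
\end{lem}

\begin{proof}
The tableau formula for Jack polynomials \cite[VI (10.10)--(10.12)]{Mac} gives the following monomial coefficients.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccc}
&m_{(n)}&m_{(n-1,1)}&m_{(n-2,2)}&m_{(n-2,1,1)}\\\hline
P_{(n)}&1&\frac n{2n-1}&\frac{3n(n-1)}{2(2n-1)(2n-3)}&\frac{n(n-1)}{(2n-1)(2n-3)}\\
P_{(n-1,1)}&0&1&\frac{n-2}{2n-5}&\frac{2n^2-6n+3}{(n-1)(2n-5)}\\
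P_{(n-2,2)}&0&0&1&\frac23\\
P_{(n-2,1,1)}&0&0&0&1\\\hline
p_\rho&1&f&\binom f2+c&f(f-1)
\end{array}
\]
No other $P_\lambda$ contains these monomials. Solving the triangular system gives the coefficients $u_\lambda(\rho)$ of $P_\lambda$ in $p_\rho$. By \eqref{eqn:char} we have $\om^\lambda_\rho=u_\lambda(\rho)/u_\lambda(1^n)$, which gives the three formulas.

If $f=2$, then $0\leq c\leq(n-2)/2$. Both expressions are affine in $c$, and evaluating them at the endpoints gives
\[
-\frac{n+3}{4n(n-1)(n-3)}\leq\om^{(n-2,2)}_\rho\leq\frac1n-\frac1{4(n-1)(n-3)},\qquad
-\frac1{2n}<\om^{(n-2,1,1)}_\rho\leq\frac1{2n(n-1)} .
\]
These imply the last claim.
\end{proof}

\subsection{Parts equal to two}

\begin{prop}\label{prop:two}
Let $\rho=(2^j,1,1)$ and $n=2j+2\geq6$. If $d(\lambda)\geq2$, then $|\om^\lambda_\rho|\leq\frac3{2n}$. For $n=8$, moreover, $|\om^\lambda_\rho|\leq\frac16$.
\end{prop}

\begin{proof}
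The case $n=6$ is \eqref{eqn:n6}. We use induction on $n\geq8$. By Lemma~\ref{lem:depth2}, we may assume $d(\lambda)\geq3$.

Apply \eqref{eqn:split} with $r=2$, $m=n-2$ and $\sigma=(2^{j-1},1,1)$. Put
\[
q=q_2(\lambda),\qquad \beta=\pi((m-1,1)|\lambda).
\]
Since $\om^{(2)}_{(2)}=1$ and $\om^{(1,1)}_{(2)}=-\frac12$, we have
\[
\sum_{\nu,\kappa} g^\lambda_{\nu\kappa}\,|\om^\nu_{(2)}|=\frac{1+q}2 .
\]
Every $\kappa$ that occurs has $d(\kappa)\geq d(\lambda)-2\geq1$.

\emph{Case $n=8$.} Suppose that $\lambda$ has at most five rows. Then $\kappa\neq(1^6)$. By \eqref{eqn:n6}, $|\om^\kappa_\sigma|\leq\frac{11}{60}$, except for the value $\frac{11}{60}+\frac1{12}$ at $\kappa=(5,1)$. Corollary~\ref{cor:bounds} gives $q\leq\frac{17}{28}$ and $\beta\leq\frac3{16}$. Hence
\[
|\om^\lambda_\rho|\leq\frac{45}{56}\cdot\frac{11}{60}+\frac3{16}\cdot\frac1{12}<\frac16 .
\]
If $\lambda$ has at least six rows, then it is dominated by $(3,1^5)$. So $q\leq q_2((3,1^5))=\frac{19}{84}$, by Theorem~\ref{thm:2} and \eqref{eqn:E}. Also $\kappa_1\leq3$, so $|\om^\kappa_\sigma|\leq\frac14$. Hence $|\om^\lambda_\rho|\leq\frac{103}{672}<\frac16$.

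\emph{Case $n\geq10$ and $d(\lambda)\geq4$.} Now $d(\kappa)\geq2$, and Corollary~\ref{cor:bounds}(1) gives
\[
\frac{1+q}2\leq1-\frac{8n-28}{3n(n-1)} .
\]
For $n=10$ we get $|\om^\lambda_\rho|\leq\frac{109}{135}\cdot\frac16<\frac3{20}$. For $n\geq12$ the right side above is at most $m/n$, so $|\om^\lambda_\rho|\leq\frac mn\cdot\frac3{2m}=\frac3{2n}$.

\emph{Case $n\geq10$ and $d(\lambda)=3$.} If $\nu=(2)$, then $|\om^\kappa_\sigma|\leq\frac3{2m}$, except for an excess of $\frac1{2m(m-1)}$ at $\kappa=(m-1,1)$.

If $\nu=(1,1)$, then $d(\kappa)\leq2$ by Proposition~\ref{prop:pos}. So Lemma~\ref{lem:depth2} gives $\frac12|\om^\kappa_\sigma|\leq\frac1{2m}$, except for an excess of $\frac1{4(m-1)}$ at $\kappa=(m-1,1)$.

The second excess is the larger one. Therefore
\[
|\om^\lambda_\rho|\leq\frac{3q}{2m}+\frac{1-q}{2m}+\frac{\beta}{4(m-1)}
=\frac3{2m}-\frac{1-q}m+\frac\beta{4(m-1)} .
\]
Inserting $1-q\geq\frac{4n-10}{n(n-1)}$ and $\beta\leq\frac6{n(n-4)}$, we obtain
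\[
|\om^\lambda_\rho|\leq\frac3{2n}-\frac{n-7}{n(n-1)(n-2)}+\frac3{2n(n-3)(n-4)} .
\]
This is at most $\frac3{2n}$, because $n-7\geq3$ and $\frac{(n-3)(n-4)}{(n-1)(n-2)}\geq\frac7{12}$.
\end{proof}

\subsection{Larger parts}

\begin{prop}\label{prop:main}
Let $\rho\vdash n$ have exactly two parts equal to $1$, where $n\geq5$. If $d(\lambda)\geq2$, then $|\om^\lambda_\rho|<s_n$.
\end{prop}

\begin{proof}
We use induction on $n$. By Lemma~\ref{lem:depth2} and Proposition~\ref{prop:two}, we may assume that $d(\lambda)\geq3$ and that $\rho$ has a part $r\geq3$. Removing this part leaves $\sigma\vdash m=n-r$, where $m=2$ or $m\geq4$. Put $\ve=\frac1{2(r-1)}$.

\emph{Case $m=2$.} Here $(r)\not\subseteq\lambda$ and $\om^\kappa_\sigma=1$. By \eqref{eqn:split} and Lemma~\ref{lem:cycle}, $|\om^\lambda_\rho|\leq\frac1{2(n-3)}$. This is less than $s_n$, since $n^2-5n+3>0$.

\smallskip
Now let $m\geq4$, so that $n\geq7$. Write
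\[
X=q_r(\lambda),\qquad Y=q_m(\lambda),\qquad Z=g^\lambda_{(r)(m)} .
\]
These are the probabilities that $\nu=(r)$, that $\kappa=(m)$, and that both occur. Corollary~\ref{cor:bounds}(2) and Lemma~\ref{lem:both} give
\begin{equation}\label{eqn:XYZ}
X\leq\frac{(m)_3}{n(n-2)(n-4)},\qquad Y\leq\frac{(r)_3}{n(n-2)(n-4)},\qquad Z\leq\min\Bigl(Y,\frac{96}{5(n)_3}\Bigr).
\end{equation}
Suppose that $S\leq1$ bounds $|\om^\kappa_\sigma|$ for all $\kappa\subseteq\lambda$ other than $(m)$. In \eqref{eqn:split}, bound the two factors by $\ve+(1-\ve)\mathbf 1_{\nu=(r)}$ and $S+(1-S)\mathbf 1_{\kappa=(m)}$. This gives
\begin{equation}\label{eqn:master}
|\om^\lambda_\rho|\leq S\bigl(\ve+(1-\ve)X\bigr)+(1-S)\bigl(\ve Y+(1-\ve)Z\bigr).
\end{equation}

\emph{Case $m=4$.} By \eqref{eqn:n4} we may take $S=\frac12$. For $r\geq4$, bounding $1-\ve$ by $1$, we get
\[
n\,|\om^\lambda_\rho|\leq\frac{r+4}{4(r-1)}+\frac{r-2}{4(r+2)}+\frac{12}{r(r+2)}+\frac{48}{5(r+2)(r+3)} .
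\]
The right side equals $\frac23+\frac1{12}+\frac12+\frac8{35}$ for $r=4$, and is at most $\frac9{16}+\frac14+\frac{12}{35}+\frac6{35}$ for $r\geq5$. Both numbers are less than $\frac32<ns_n$.

For $r=3$ we have $X\leq\frac8{35}$ and $Z\leq Y\leq\frac2{35}$. If $\lambda$ has more than two rows, then $Z=0$, and \eqref{eqn:master} is at most $\frac{61}{280}$. If $\lambda$ has two rows, we may take $S=\frac5{12}$, and \eqref{eqn:master} is at most $\frac{117}{560}$. Both numbers are less than $s_7=\frac{19}{84}$.

\emph{Case $m\geq5$.} By induction and Lemma~\ref{lem:depth2} we may take $S=s_m$. Put
\[
u=\frac{m-1}{n-1},\qquad w=\frac1{s_m}-1=\frac{(2m-1)(m-2)}{3m-2}\leq\frac23\Bigl(m-\frac95\Bigr).
\]
Since $(k-1)s_k=\frac32-\frac1k$ increases with $k$, we have $s_mu<s_n$.

The ratio $k(k-2)/(k-1)^2$ also increases with $k$, and both $m-1$ and $r-1$ are at most $n-4$. So \eqref{eqn:XYZ} implies
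\[
X\leq u^2,\qquad Y\leq\Bigl(\frac{r-1}{n-1}\Bigr)^2 .
\]
By \eqref{eqn:master}, it suffices to show that
\[
w\bigl(\ve Y+(1-\ve)Z\bigr)\leq u-\ve-(1-\ve)u^2 .
\]
Multiplied by $(n-1)^2$, this is the inequality $L\leq R$, where
\[
L=w\,(n-1)^2\bigl(\ve Y+(1-\ve)Z\bigr),\qquad R=\frac{r\,\bigl(2(r-2)(m-1)-r\bigr)}{2(r-1)} .
\]

If $r=3$, then $n\geq8$ and $R=\frac34(2m-5)$. Using $Z\leq Y\leq\frac6{n(n-2)(m-1)}$, we find
\[
L\leq\frac{6(n-1)^2}{n(n-2)}\cdot\frac w{m-1}\leq\frac{49}{12}\cdot\frac{m-9/5}{m-1}.
\]
For $m=5$ this is $\frac{49}{15}<\frac{15}4=R$. For $m\geq6$ it is less than $\frac{49}{12}<\frac{21}4\leq R$.

If $r\geq4$, then $(n-1)^2\ve Y\leq\frac{r-1}2$, and
\[
(n-1)^2(1-\ve)Z\leq(1-\ve)\,\frac{96(n-1)}{5n(n-2)}\leq\frac{13}6 .
\]
Indeed, the middle term is $\frac{128}{63}$ when $n=9$, which forces $r=4$, and it is at most $\frac{54}{25}$ when $n\geq10$. Hence
\[
L\leq\frac23\Bigl(m-\frac95\Bigr)\Bigl(\frac r2+\frac53\Bigr).
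\]
This bound and $R$ are both affine in $m$, so it is enough to compare their values at $m=5$ and their slopes. For $r\geq4$ these satisfy
\[
\frac{16r}{15}+\frac{32}9\leq2r\leq\frac{r(7r-16)}{2(r-1)},\qquad
\frac r3+\frac{10}9\leq\frac{2r}3\leq\frac{r(r-2)}{r-1}.
\]
Thus $L\leq R$ for all $m\geq5$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:1}}

The hypothesis $2\leq f<n$ forces $n\geq4$, so $\om^{(n-1,1)}_\rho=s$ by Lemma~\ref{lem:depth2}. We prove (2) by induction on $f$, using the branching rule as in \cite{PP}. For $f=2$ it is Proposition~\ref{prop:main} together with \eqref{eqn:n4}.

Let $f\geq3$ and $d(\lambda)\geq2$, and remove a part $1$ from $\rho$ to obtain $\sigma$. By \eqref{eqn:split} with $r=1$, the number $\om^\lambda_\rho$ is an average of numbers $\om^\kappa_\sigma$ with $\kappa\neq(n-1)$.

If $\sigma=(2,1,1)$, these have absolute value at most $\frac12<\frac{11}{20}=s(5,3)$. Otherwise, by induction, they have absolute value at most $s(n-1,f-1)$. This is less than $s(n,f)$, because
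\[
s(n,f)=1-\frac{n-f}2\Bigl(\frac1n+\frac1{n-1}\Bigr).
\]
This proves (2). Part (1) follows, since the exceptional value is negative and $s<1$. Part (3) follows from (1) and \eqref{eqn:char}. \qed

\subsection{Consequences}

The eigenspace in Theorem~\ref{thm:1} does not depend on $\rho$. So it also carries the second largest eigenvalue of every non-negative combination of the matrices $A_\rho$ with $2\leq f<n$. The theorem also gives a sharp isoperimetric inequality.

\begin{cor}
Let $\rho$ be as in Theorem~\ref{thm:1}, and let $\mathcal F$ be a set of perfect matchings of $K_{2n}$. The number of pairs of type $\rho$ with exactly one member in $\mathcal F$ is at least
\[
v_\rho\,\frac{(2n-1)(n-f)}{2n(n-1)}\;|\mathcal F|\Bigl(1-\frac{|\mathcal F|}{(2n-1)!!}\Bigr).
\]
Equality holds for the set of all matchings that contain a given edge.
\end{cor}

\begin{proof}
The inequality is the Rayleigh quotient bound for $v_\rho I-A_\rho$, applied to the indicator function of $\mathcal F$ minus its mean. If $\mathcal F$ is the set of matchings containing a given edge, then its density is $1/(2n-1)$. By symmetry, a proportion $(n-f)/n$ of the neighbours of each member lies outside $\mathcal F$. This gives equality.
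\end{proof}

\begin{example}\label{ex:sharp}
One common edge is not enough for Theorem~\ref{thm:1}. For $\rho=(2^j,1)$ and $n=2j+1\geq5$, Lemma~\ref{lem:depth2} gives
\[
\om^{(n-2,2)}_\rho=\frac{4n-9}{4n(n-2)}>\frac1{2n}=\om^{(n-1,1)}_\rho .
\]
\end{example}

Formula \eqref{eqn:char} defines $\om^\lambda_\rho$ for every Jack parameter, and Theorem~\ref{thm:2} holds in that generality. Our proof of Theorem~\ref{thm:1} also uses the non-negativity in Proposition~\ref{prop:pos}, which for general $\tau$ is part of Stanley's conjecture \cite{St}. We leave the following open.

\begin{question}
Let $0<\tau<1/2$, and let $\rho$ have at least two parts equal to $1$. Is $\om^\lambda_\rho\leq\om^{(n-1,1)}_\rho$ for every $\lambda\neq(n)$?
\end{question}

\end{document}
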